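\documentclass[11pt,a4paper]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,cite}

\DeclareMathOperator{\St}{Stab}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\wt}{\widetilde}
\newcommand{\A}{\mathscr{A}}
\newcommand{\edge}[2]{\xrightarrow{\,#1\mid #2\,}}

\title{A pumping approach to boundary stabilizers and finite Schreier graphs of groups defined by automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
D'Angeli and Rodaro proved that, if an invertible transducer defines an infinite group, then each torsion element $u$ in the semigroup of its enriched dual gives a boundary point $u^{\omega}$ with non-trivial stabilizer. We derive this theorem from the definitions in a few lines, by showing that $u^{\omega}$ has the same stabilizer as one of its prefixes. The same observation and the pigeonhole principle give their characterization of finite Schreier graphs on the boundary, and the related decidability result. Finally, we show by examples that the constant in the original statement of this characterization is incorrect, and that the exponential growth of the constant used here is unavoidable.
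\end{abstract}

\section{Introduction}

A group defined by an invertible transducer over an alphabet $A$ acts on the rooted tree $A^{*}$ and on its boundary $A^{\omega}$ (see \cite{volo}). Motivated by a question of Grigorchuk and Savchuk \cite{GriSa}, D'Angeli and Rodaro studied the boundary action by means of the enriched dual transducer \cite{DaRo}.\footnote{Statements and numbering from \cite{DaRo} refer to the arXiv version of March 2014.} Their main theorem \cite[Theorem 7]{DaRo} says that, when the group is infinite, $u^{\omega}$ has a non-trivial stabilizer whenever $u$ is a torsion element in the semigroup of the enriched dual. They prove it by bounding, through two inductions, the exponent of a hypothetical counterexample, and then applying Zelmanov's solution of the restricted Burnside problem.

It is now known that Zelmanov's theorem can be avoided, since $u$ is a torsion element exactly when $u^{\omega}$ has a finite orbit. For invertible reversible transducers, Klimann, Picantin and Savchuk \cite[Proposition 7]{KPS} obtain the finiteness of this orbit from the theorem that a transducer generates a finite semigroup if and only if its dual does. For arbitrary transducers, D'Angeli, Francoeur, Rodaro and W\"achter \cite[Theorem 3.12]{DFRW} obtain it from a duality between the orbits of a transducer and those of its dual, which extends that theorem to suffix-closed and prefix-closed languages. The equivalence for invertible transducers also appears in the work of Francoeur and Mitrofanov \cite[Section 3]{FM}; we have not compared the details of their argument with ours.

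The proof given here uses no duality theorem, no finiteness criterion and no connected components of powers of the dual. A relation $u^{m}=u^{m+p}$ in the enriched dual forces every group element fixing the finite word $u^{m+p}$ to fix $u^{\omega}$, and this is the whole argument. Its only ingredient is the folklore fact that a transducer running around a loop repeats its output. In the purely periodic case this fact is used in the proof of \cite[Theorem 3]{DaRoFree}, which is the closest earlier argument known to us. We claim no novelty for this fact, nor for the finiteness of the orbit.

The same fact also yields the other result of \cite{DaRo} on the boundary action, which characterizes the existence of finite Schreier graphs \cite[Theorem 8]{DaRo} (see \cite{DFRWorbits} for the existence of almost periodic points with finite orbit in the case of semigroups). The idea of using the pigeonhole principle comes from \cite{DaRo}, where it is applied to isomorphism types of components of powers of the dual. We apply it to the positions in the words of a single orbit, so that there are no transducers to multiply or compare. Our constant differs from the one in \cite{DaRo}, and it has to: with the original constant the characterization is false.

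Section \ref{sec:prelim} fixes the notation, and Section \ref{sec:dynamics} contains the complete proofs of both results. Section \ref{sec:examples}, on which these proofs do not depend, justifies the change of constant.

\section{Preliminaries}\label{sec:prelim}

For a finite alphabet $A$, the sets of finite, non-empty finite, and right infinite words are $A^{*}$, $A^{+}$ and $A^{\omega}$. If $w=w_{1}w_{2}\ldots$, we put $w[i]=w_{1}\ldots w_{i}$ and $w[i,j]=w_{i}\ldots w_{j}$. The points $xy^{\omega}$ with $x\in A^{*}$, $y\in A^{+}$ are called \emph{almost periodic}.

A \emph{transducer} $\A=(Q,A,\cdot,\circ)$ has a finite set of states $Q$ and, for each $q\in Q$ and $a\in A$, one edge $q\edge{a}{b}q'$, where $b=q\circ a\in A$ and $q'=q\cdot a\in Q$. We always assume that $\A$ is \emph{invertible}, that is, each map $a\mapsto q\circ a$ is a permutation. We pass to $\wt{Q}=Q\sqcup Q^{-1}$ by adding an edge $q^{-1}\edge{b}{a}(q')^{-1}$ for each edge $q\edge{a}{b}q'$. A word $s\in\wt{Q}^{*}$ behaves like a single state, its rightmost letter acting first:
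$$
(sq)\circ a=s\circ(q\circ a),\qquad (sq)\cdot a=\bigl(s\cdot(q\circ a)\bigr)(q\cdot a).
$$
Input words are read one letter at a time, so for $u,v\in A^{*}$ and $w\in A^{*}\sqcup A^{\omega}$ we have
\begin{equation}\label{eq:run}
s\cdot(uv)=(s\cdot u)\cdot v,\qquad s\circ(uw)=(s\circ u)\bigl((s\cdot u)\circ w\bigr).
\end{equation}
The maps $w\mapsto s\circ w$ preserve lengths and prefixes, and they form the group $G=\mathcal{G}(\A)$. The \emph{Schreier graph} of $w$ has the orbit $G\circ w$ as its set of vertices, with an edge from $v$ to $q\circ v$ for each $q\in\wt{Q}$. Its size is $|G\circ w|=[G:\St_{G}(w)]$.

The \emph{enriched dual} $(\partial\A)^{-}$ has set of states $A$, alphabet $\wt{Q}$, and edges $a\edge{q}{q\cdot a}q\circ a$. Started in the state $a$, and reading $s$ from right to left, it writes $s\cdot a$. Hence its semigroup $\mathcal{S}((\partial\A)^{-})$ consists of the maps $s\mapsto s\cdot u$ with $u\in A^{+}$. As in \cite{DaRo}, the word $u$ is regarded as a state of the $|u|$-th power of $(\partial\A)^{-}$, so that its first letter acts first. Thus $u$ is a \emph{torsion} element when there are integers $m,p\ge 1$ with
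\begin{equation}\label{eq:torsion}
s\cdot u^{m}=s\cdot u^{m+p}\qquad\text{for all }s\in\wt{Q}^{*}.
\end{equation}
A semigroup is \emph{torsion-free} if it has no torsion element.

\section{Pumping on the boundary}\label{sec:dynamics}

Both theorems of this section rest on the following observation.

\begin{lemma}\label{lem:loop}
Let $s\in\wt{Q}^{*}$, $x\in A^{*}$ and $y\in A^{+}$ satisfy $s\cdot x=s\cdot(xy)$. If $s\circ(xy)=x'y'$ with $|x'|=|x|$, then $s\circ(xy^{\omega})=x'(y')^{\omega}$.
\end{lemma}
\begin{proof}
Put $t=s\cdot x$. By (\ref{eq:run}) we have $t\circ y=y'$ and $t\cdot y=t$. So, after $x$ has been read, each copy of $y$ is read from the state $t$ and produces the output $y'$.
\end{proof}

\subsection{Stabilizers of periodic points}

The next statement contains \cite[Theorem 7]{DaRo}.

\begin{theorem}\label{theo:main}
Let $\A$ be an invertible transducer, let $G=\mathcal{G}(\A)$, and let $u\in A^{+}$ be a torsion element of $\mathcal{S}((\partial\A)^{-})$, with $m,p$ as in (\ref{eq:torsion}). Then
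$$
\St_{G}(u^{\omega})=\St_{G}(u^{m+p}).
$$
In particular, if $G$ is infinite, then $\St_{G}(u^{\omega})$ is infinite, hence non-trivial.
\end{theorem}
\begin{proof}
An element fixing $u^{\omega}$ fixes its prefix $u^{m+p}$. Conversely, if $s\in\wt{Q}^{*}$ fixes $u^{m+p}$, then it fixes $u^{\omega}$ by Lemma \ref{lem:loop} with $x=x'=u^{m}$ and $y=y'=u^{p}$. Finally, $\St_{G}(u^{m+p})$ has finite index in $G$, since there are finitely many words of a given length.
\end{proof}

Taking the contrapositive we recover \cite[Corollary 5]{DaRo}.

\begin{cor}
If $G=\mathcal{G}(\A)$ is infinite and $\St_{G}(u^{\omega})$ is trivial, or just finite, for every $u\in A^{+}$, then $\mathcal{S}((\partial\A)^{-})$ is torsion-free.
\end{cor}

\subsection{Schreier graphs of bounded size}

In Theorem \ref{theo:main} the loop is supplied by the hypothesis. Here it is supplied by the pigeonhole principle. For an integer $\ell\ge1$ put
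$$
K(\ell)=|Q|^{\ell|Q|}.
$$

\begin{lemma}\label{lem:pump}
A word of length $K(\ell)$ whose orbit has at most $\ell$ elements has a prefix $xy$, with $y\in A^{+}$, such that $|G\circ xy^{\omega}|\le\ell$.
\end{lemma}
\begin{proof}
Let $O$ be the orbit of the word. For $0\le i\le K(\ell)$ define $T_{i}\colon Q\times O\to Q$ by $T_{i}(q,w)=q\cdot w[i]$. There are at most $K(\ell)$ maps from $Q\times O$ to $Q$, so $T_{i}=T_{j}$ for some $i<j$. For $w\in O$ put $f(w)=w[i]\,(w[i+1,j])^{\omega}$. Lemma \ref{lem:loop} gives
$$
q\circ f(w)=f(q\circ w)\qquad\text{for all }q\in Q,\ w\in O.
$$
Each generator $q$ therefore maps the finite set $f(O)$ into itself and, being injective, permutes it. Hence $f(O)$ is $G$-invariant, and each of its points has an orbit of size at most $|O|\le\ell$.
\end{proof}

The \emph{components growth function} of \cite{DaRo} is the least size of a connected component of the $n$-th power of $(\partial\A)^{-}$. The edges of that power join $w\in A^{n}$ to the words $q\circ w$, $q\in\wt{Q}$, so this function is
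$$
\chi(n)=\min\{|G\circ w|:w\in A^{n}\}.
$$
Taking prefixes maps orbits onto orbits, whence
\begin{equation}\label{eq:mono}
\chi(n)\le\chi(n+1)\le|G\circ\xi|\qquad\text{for all }n\ge1,\ \xi\in A^{\omega}.
\end{equation}
We can now prove \cite[Theorem 8]{DaRo}, with the constant corrected.

\begin{theorem}\label{theo:schreier}
Let $\A$ be an invertible transducer, let $m\ge1$, and put $K=K(\chi(m))$. The following are equivalent:
\begin{enumerate}
\item[i)] the least size of a Schreier graph on the boundary is $\chi(m)$;
\item[ii)] $|G\circ\xi|\le\chi(m)$ for some $\xi\in A^{\omega}$;
\item[iii)] $|G\circ xy^{\omega}|\le\chi(m)$ for some $x\in A^{*}$, $y\in A^{+}$ with $|x|+|y|\le K$;
\item[iv)] $\chi(m+i)=\chi(m)$ for all $0\le i\le K$;
\item[v)] $\chi(m+i)=\chi(m)$ for all $i\ge0$.
\end{enumerate}
\end{theorem}
\begin{proof}
By (\ref{eq:mono}) we have i) $\Leftrightarrow$ ii) and ii) $\Rightarrow$ v). The implications v) $\Rightarrow$ iv) and iii) $\Rightarrow$ ii) are immediate. If iv) holds, then $\chi(K)\le\chi(m+K)=\chi(m)$, and Lemma \ref{lem:pump} with $\ell=\chi(m)$ gives iii).
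\end{proof}

The decidability result \cite[Corollary 7]{DaRo} reduces to the computation of one value of $\chi$. We also get a logarithmic gap for $\chi$, which takes the place of \cite[Corollary 6]{DaRo}.

\begin{cor}
There is a Schreier graph on the boundary with at most $\ell$ vertices if and only if $\chi(K(\ell))\le\ell$. In particular, this property is decidable from $\A$ and $\ell$. Moreover, either $\chi$ is eventually constant, or $n<|Q|^{|Q|\chi(n)}$ for all $n\ge1$.
\end{cor}
\begin{proof}
The equivalence follows from (\ref{eq:mono}) and Lemma \ref{lem:pump}, and $\chi(K(\ell))$ is computed by listing the orbits in a finite set. If $n\ge K(\ell)$ with $\ell=\chi(n)$, then $\chi(K(\ell))\le\ell$. So some boundary orbit is finite, and $\chi$ is eventually constant by (\ref{eq:mono}).
\end{proof}

\section{Some examples on the components growth}\label{sec:examples}

Let $d$ be the largest size of an orbit of $G$ in $A$, denoted by $\|\partial\A\|$ in \cite{DaRo}, and let
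$$
C=(|A|d^{m})^{|A|^{2}}.
$$
In \cite[Theorem 8]{DaRo}, conditions iii) and iv) are stated with $m+C$ and $C$, respectively, in place of $K$. Our first example shows that no bound depending only on $|A|$, $d$ and $m$ can work.

\begin{prop}\label{prop:alphabet}
For each $N\ge2$ there are two invertible transducers with $|A|=5$, $d=3$ and $\chi(1)=2$ such that:
\begin{enumerate}
\item[a)] for the first one, $\chi(N)=2<\chi(N+1)$;
\item[b)] for the second one, there is a boundary orbit of size $2$, but $|G\circ xy^{\omega}|\le2$ implies $|x|+|y|\ge N+1$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $A=\{0,1,a,b,c\}$ and $Q=\{e,t,h_{1},\ldots,h_{N}\}$. The states $e$ and $t$ fix every letter, and $h_{i}$ acts on $A$ as $(0\,1)(b\,c)$ for $i<N$. The state $h_{N}$ acts on $A$ as $\pi=(0\,1)(a\,b\,c)$ in the first transducer, and as $\pi=(0\,1)(a\,b)$ in the second. Put $t\cdot z=h_{1}$ for all $z\in A$, put $h_{i}\cdot a=h_{i+1}$ for $i<N$, and let all other edges end in $e$. The states define distinct elements of $G$, since they send $a^{\omega}$ to distinct points. The orbits in $A$ are $\{0,1\}$ and $\{a,b,c\}$.

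For a finite or infinite word $w$, each $h_{i}$ exchanges $0w$ and $1w$, while $t\circ(zw)=z(h_{1}\circ w)$ for $z\in A$. Hence $|G\circ zw|=2$ if and only if $z\in\{0,1\}$ and $h_{1}$ fixes $w$. Now $h_{1}$ fixes $a^{N-1}$, and it fixes a longer word if and only if that word begins with $a^{N-1}$ followed by a letter fixed by $\pi$.

In the first transducer $\pi$ fixes no letter, which gives a). In the second, the boundary points with an orbit of size $2$ are those beginning with $0a^{N-1}c$ or $1a^{N-1}c$. If $xy^{\omega}$ is one of them, then $c$ occurs in $xy$, so $|xy|\ge N+1$.
\end{proof}

For these transducers and $m=1$ we have $C=15^{25}$. Taking $N>C$, we see that both iv) $\Rightarrow$ v) and ii) $\Rightarrow$ iii) fail with the original constant. One might try to repair $C$ by writing $|Q|$ for $|A|$. The next example rules this out too.

\begin{prop}\label{prop:states}
For each $\ell\ge2$ there is an invertible transducer with $|Q|=4$ and $d=\ell(\ell+1)$ such that $\chi(1)=\chi(N)=\ell<\chi(N+1)$ for some $N\ge2^{\ell}/\ell$.
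\end{prop}
\begin{proof}
Put $Z=\mathbb{Z}/\ell\mathbb{Z}$. Choose representatives $\beta_{1},\ldots,\beta_{N}$ of the maps $Z\to\{0,1\}$ up to translation of the argument, so that $N\ge2^{\ell}/\ell$. Let
$$
B=\{1,\ldots,N-1\}\times Z\times\mathbb{Z}/(\ell+1)\mathbb{Z},\qquad A=Z\sqcup B,\qquad Q=\{r_{0},r_{1},h,t\}.
$$
For $v\in Z$ and $z=(j,v,k)\in B$, the edges are
\begin{align*}
&t\edge{v}{v}h, &&q\edge{v}{v+1}r_{\beta_{1}(v)}\quad(q=r_{0},r_{1},h),\\
&q\edge{z}{z}h\quad(q=h,t), &&r_{b}\edge{z}{(j,\,v+1,\,k+|b-\beta_{j}(v)|)}r_{\beta_{j+1}(v)}\quad(b=0,1).
\end{align*}
This transducer is invertible. Its orbits in $A$ are $Z$ and the subsets of $B$ with a given first coordinate, so $\chi(1)=\ell$ and $d=\ell(\ell+1)$. The word $w_{v}=v\,(1,v,0)\ldots(N-1,v,0)$ is fixed by $t$, and is sent to $w_{v+1}$ by the other three states. Hence $\chi(N)=\ell$.

Suppose that a word $z_{0}z_{1}\ldots z_{N}$ has an orbit of size $\ell$. Then $z_{0}\in Z$ and the word has the same stabilizer as $z_{0}$, so it is fixed by $t$ and by $r_{0}^{\ell}$. Being fixed by $t$ forces $z_{1},\ldots,z_{N}\in B$. Put
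$$
R_{i,v}=r_{\beta_{i}(v+\ell-1)}\ldots r_{\beta_{i}(v+1)}r_{\beta_{i}(v)}\in Q^{\ell},
$$
so that $r_{0}^{\ell}\cdot z_{0}=R_{1,z_{0}}$. On reading $(j,v',k)$, the state $R_{i,v}$ moves to $R_{j+1,v'}$ and writes $(j,v',k+\delta)$, where $\delta$ is the number of $n\in Z$ with $\beta_{i}(v+n)\ne\beta_{j}(v'+n)$. Since $0\le\delta\le\ell$, this letter is fixed only if $\delta=0$, and then $j=i$. By induction, the first coordinate of $z_{i}$ is $i$ for $1\le i\le N$. For $i=N$ this contradicts the definition of $B$.
\end{proof}

For $m=1$, the constant $(|Q|d)^{|Q|^{2}}$ of these transducers is polynomial in $\ell$, whereas any constant for which iv) implies v) must be at least $2^{\ell}/\ell$. Theorem \ref{theo:schreier} uses $K(\ell)=2^{8\ell}$, which is therefore optimal for four states up to a constant factor in the exponent.

\end{document}
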